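\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\bM{{\mathbb M}}
\def\cH{{\mathcal H}}
\def\cF{{\mathcal F}}
\def\cL{\mathscr{L}}
\def\SH{{\mathcal S}({\mathcal H})}
\def\sA{{\mathsf A}}
\def\sE{{\mathsf E}}
\def\sM{{\mathsf M}}
\def\sT{{\mathsf T}}
\def\sV{{\mathsf V}}
\def\vx{\vec{x}}
\def\vy{\vec{y}}
\def\vp{\vec{p}}
\def\vv{\vec{v}}
\def\vj{\vec{\jmath}}

\begin{document}

\hfill{\sl Claude. Autonomous unpublished manuscript}
\bigskip

\noindent{\large\bf On the causality of the Terno--Moretti localization
for massive Klein--Gordon particles: a short proof}
\bigskip

\begin{abstract}
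I give a short proof of V.~Moretti's theorem that the localization POVMs built from the stress-energy tensor of a massive Klein--Gordon particle satisfy Castrigiano's causality requirement. It covers all states, all Lebesgue sets and all pairs of rest spaces, and so includes the causal time evolution of Terno's observable. One rest space is written as a graph over the other, and its height is truncated at the distance from the localization region. This changes the flux density by a spatial divergence with bounded support, and the inequality follows. No integration over light cones, flow of the current or four-dimensional divergence theorem is needed. As complements, I recover the relation with the Newton--Wigner operator and the extension to achronal sets.
\end{abstract}

\tableofcontents

\section{Introduction}

The probability of detecting a relativistic particle should not spread faster than light. By Hegerfeldt's theorem \cite{Hegerfeldt}, the Newton--Wigner observable \cite{NW} fails this test, and one is led to describe position by positive-operator valued measures (POVMs). Castrigiano \cite{C17} gave the test a precise form: the probability assigned to a region $\Delta$ of one rest space must not exceed the probability assigned to the region of influence of $\Delta$ in any other rest space.

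For a scalar particle of mass $m>0$, Terno \cite{Terno} proposed a family $\sA$ of POVMs based on the energy density. Moretti \cite{Moretti} made the proposal rigorous and generalized it to families $\sM^{n_0}$, where $n_0$ is the rest frame of the detectors. With the labels used in that paper, he obtained the following results.
\begin{itemize}
\item[(A)] The first moment of $\sA$ is the Newton--Wigner operator, and a corrected Heisenberg inequality holds.
\item[(B)] $\sA$ passes Castrigiano's test for any two rest spaces of the same frame.
\item[(C)] $\sM^{n_0}$ passes it for any two rest spaces whatsoever.
\end{itemize}
The subject of this paper is the causality theorem (C), which contains (B). I know of three routes to it.
\begin{itemize}
\item[(i)] In \cite{Moretti}, Stokes' theorem is applied to truncated light cones. The inequality is then carried from balls to finite unions of balls, to open sets by a covering theorem, to compact sets, and to Lebesgue sets. This is written out for (B) and sketched for (C), where intersecting rest spaces need separate treatment. Castrigiano \cite{C24} adapted the method to other currents.
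\item[(ii)] De Rosa and Moretti \cite{DM} extend the POVMs to all smooth spacelike Cauchy surfaces and deduce causality from normalization. They rely on extension theorems for spacelike hypersurfaces from Lorentzian geometry.
\item[(iii)] Castrigiano \cite{C25} showed that normalization on all maximal achronal sets implies causality, and Castrigiano, De Rosa and Moretti \cite{CDM1} established that normalization. They perturb the current to a timelike one, follow its flow, apply a Lipschitz implicit function theorem, and prove a divergence theorem for domains with almost Lipschitz boundary. The recent work \cite{CDM2} rests on the same construction.
\end{itemize}
For parallel rest spaces, hence for (B), one may also invoke a theorem of Eckstein and Miller \cite{EM}, which is derived from the superposition principle for the continuity equation.

From (ii) and (iii) I borrow the idea of comparing two rest spaces through a third surface that shares a piece with each. (According to \cite{DM}, R.~F.~Werner had a similar idea independently.) Energy fluxes through Lipschitz graphs already occur in \cite{Hoermander}. My contribution is to observe that the machinery of those routes can be dropped. If the third surface is chosen by the formula (\ref{trunc}) below, and points are compared along the time lines of one frame instead of the flow lines of the current, then Leibniz's rule for differentiating an integral is enough. Apart from the Plancherel theorem and basic measure theory, the proof uses only three textbook properties of Lipschitz functions, stated in Section \ref{secflux}. No result of the papers above is assumed.

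Section \ref{secobs} constructs the observables and states the causality requirement. Section \ref{secmain} proves (B) and (C). Section \ref{seccompl}, which is not needed for that proof, recovers (A) and shows that the method also reaches the general surfaces of (ii) and (iii). A discussion closes the paper.

\section{The Klein--Gordon particle and its localization observables}\label{secobs}

\subsection{Reference frames and the Hilbert space}

I follow the conventions of \cite{Moretti}. Minkowski spacetime $\bM$ has signature $-,+,+,+$ and a fixed origin, and $c=\hbar=1$. A {\bf reference frame} is an element $n$ of the set $\sT_+$ of future-directed unit timelike vectors. Its {\bf rest spaces} are $\Sigma_{n,t}:=\{x\in\bM \mid -n\cdot x=t\}$, with induced Lebesgue measure $d\Sigma_{n,t}$ and Lebesgue $\sigma$-algebra $\cL(\Sigma_{n,t})$. Minkowskian coordinates $(x^0,\vx)$ are {\bf co-moving} with $n$ if $\partial_0=n$. The causal future and past of a set $S$, both containing $S$, are $J^\pm(S)$.

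On the positive mass shell $\sV_{m,+}$ put $E_n(p):=-n\cdot p\geq m>0$. The Hilbert space of the particle is $\cH:=L^2(\sV_{m,+},\mu_m)$, where $d\mu_m=d^3p/E_n$ in coordinates co-moving with any $n$. The dense subspace $\SH$ consists of the Schwartz functions of $\vp$. It does not depend on the frame, since a boost and its inverse act on $\vp$ by smooth maps whose derivatives are polynomially bounded.

An {\bf effect} is an operator between $0$ and $I$. A (normalized) {\bf POVM} on $\Sigma_{n,t}$ is a weakly $\sigma$-additive map from $\cL(\Sigma_{n,t})$ to the effects which sends $\Sigma_{n,t}$ to $I$.

\subsection{The causality requirement}

\begin{definition}\label{defC}
The {\bf region of influence} of $\Delta\subset\Sigma_{n,t}$ in $\Sigma_{n',t'}$ is
$$\Delta':=\big(J^+(\Delta)\cup J^-(\Delta)\big)\cap\Sigma_{n',t'}\:.$$
A family of POVMs $\sE_{n,t}$ satisfies {\bf Castrigiano's causality requirement} if $\sE_{n,t}(\Delta)\leq\sE_{n',t'}(\Delta')$ for all $n,n'\in\sT_+$, $t,t'\in\bR$ and $\Delta\in\cL(\Sigma_{n,t})$. It has {\bf causal time evolution} if this holds whenever $n=n'$.
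\end{definition}

The set $\Delta'$ is known to be Lebesgue measurable \cite{C17}. This will be proved again along the way.

\subsection{The probability current and the POVMs}

Fix $n_0\in\sT_+$. For $\psi\in\SH$, the function
$$\Phi(x):=\int_{\sV_{m,+}}\frac{\psi(p)\,e^{ip\cdot x}}{(2\pi)^{3/2}\sqrt{E_{n_0}(p)}}\,d\mu_m(p)$$
is a smooth solution of $\Box\Phi=m^2\Phi$. Its stress-energy tensor and the {\bf probability current} are
$$T_{\mu\nu}:={\rm Re}\big(\overline{\partial_\mu\Phi}\,\partial_\nu\Phi\big)-\tfrac12\eta_{\mu\nu}\big(\overline{\partial^\alpha\Phi}\,\partial_\alpha\Phi+m^2|\Phi|^2\big)\:,\qquad j^\mu:=-{T^\mu}_\nu\, n_0^\nu\:.$$
(The past-directed current used in \cite{Moretti} is $-j$.)

\begin{proposition}\label{propPOVM}
The following facts hold for every $n\in\sT_+$.
\begin{itemize}
\item[(1)] In coordinates co-moving with $n$, the current $j=(j^0,\vj\,)$ satisfies
\begin{equation}\label{current}
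\partial_0j^0+{\rm div}\,\vj=0\:,\qquad j^0\geq|\vj\,|\:.
\end{equation}
\item[(2)] For every $t\in\bR$ there is a unique POVM $\sM^{n_0}_{n,t}$ on $\Sigma_{n,t}$ with
\begin{equation}\label{defM}
\langle\psi|\sM^{n_0}_{n,t}(\Delta)\psi\rangle=\int_\Delta(-j\cdot n)\,d\Sigma_{n,t}\qquad\forall\psi\in\SH\:.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
(1) Both conditions are invariant under orthochronous Poincar\'e transformations, so we may take $n=n_0$. Then
\begin{equation}\label{energy}
j^0=\tfrac12\big(|\partial_0\Phi|^2+|\nabla\Phi|^2+m^2|\Phi|^2\big)\:,\qquad\vj=-{\rm Re}\big(\overline{\partial_0\Phi}\,\nabla\Phi\big)\:.
\end{equation}
Hence $|\vj\,|\leq|\partial_0\Phi||\nabla\Phi|\leq j^0$ and $\partial_0j^0+{\rm div}\,\vj={\rm Re}\big(\overline{\partial_0\Phi}\,(m^2-\Box)\Phi\big)=0$.

(2) In coordinates co-moving with $n$, the spatial Fourier transform of $\Phi(t,\cdot)$ is the Schwartz function $e^{-itE_n}\psi/(E_n\sqrt{E_{n_0}})$, and $\partial_\mu$ multiplies it by $ip_\mu$. Since $p\cdot p+m^2=0$, the Plancherel theorem gives
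$$\int_{\Sigma_{n,t}}(-j\cdot n)\,d\Sigma_{n,t}=\int_{\bR^3}(p\cdot n)(p\cdot n_0)\frac{|\psi|^2}{E_n^2E_{n_0}}\,d^3p=\|\psi\|^2\:.$$
By (1), $-j\cdot n\geq0$. The right-hand side of (\ref{defM}) is therefore a Hermitian quadratic form in $\psi$ with values in $[0,\|\psi\|^2]$, and it defines a unique effect. These effects are finitely additive and normalized. If $\Delta_k\downarrow\varnothing$, then $\langle\psi|\sM^{n_0}_{n,t}(\Delta_k)\psi\rangle\to0$ for $\psi\in\SH$, and so for all $\psi\in\cH$ because effects have norm at most $1$. This is $\sigma$-additivity.
\end{proof}

\begin{definition}
The family $\sM^{n_0}=\{\sM^{n_0}_{n,t}\}_{n,t}$ is {\bf Moretti's localization observable} for detectors at rest in $n_0$. The family $\sA$ of the POVMs $\sA_{n,t}:=\sM^n_{n,t}$ is {\bf Terno's localization observable}.
\end{definition}

\section{Every $\sM^{n_0}$ satisfies Castrigiano's causality requirement}\label{secmain}

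\subsection{The flux through a Lipschitz graph}\label{secflux}

I use the following properties of locally Lipschitz functions $h,k:\bR^3\to\bR$.
\begin{itemize}
\item[(L1)] $h$ is differentiable almost everywhere (Rademacher's theorem).
\item[(L2)] $\nabla h=\nabla k$ almost everywhere on $\{h=k\}$.
\item[(L3)] $\int\partial_ih\,d^3x=0$ if $h$ and $\partial_ih$ are integrable, in particular if $h$ has bounded support.
\end{itemize}
For (L1) and (L2) see \cite[Sect.~3.1]{EG}. Property (L3) is the fundamental theorem of calculus on the lines parallel to the $i$-th axis.

In this subsection and the next, $j$ is any $C^1$ vector field on $\bR^4$ satisfying (\ref{current}). Its {\bf flux density} through the graph $x^0=h(\vx)$ of a $1$-Lipschitz function $h$ is
$$\rho_h(\vx):=j^0(h(\vx),\vx)-\nabla h(\vx)\cdot\vj\,(h(\vx),\vx)\:.$$
It is defined almost everywhere and is locally bounded. For $h=0$ it is $\rho_0=j^0(0,\cdot)$.

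\begin{lemma}\label{lemflux}
Let $h,k:\bR^3\to\bR$ be $1$-Lipschitz. Then, almost everywhere,
\begin{itemize}
\item[(a)] $\rho_h\geq0$;
\item[(b)] $\rho_h=\rho_k$ on $\{h=k\}$;
\item[(c)] $\rho_h-\rho_k={\rm div}\,\vec W$ for the locally Lipschitz field $\vec W(\vx):=\int_{h(\vx)}^{k(\vx)}\vj\,(s,\vx)\,ds$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) follows from $|\nabla h|\leq1$ and $|\vj\,|\leq j^0$, and (b) from (L2). The field $\vec W$ is a $C^1$ function of $(h(\vx),k(\vx),\vx)$, so it is locally Lipschitz. Wherever $h$ and $k$ are differentiable, Leibniz's rule gives
$${\rm div}\,\vec W=\nabla k\cdot\vj\,(k,\vx)-\nabla h\cdot\vj\,(h,\vx)+\int_h^k{\rm div}\,\vj\,(s,\vx)\,ds\:.$$
By (\ref{current}), the last integral is $j^0(h,\vx)-j^0(k,\vx)$. This proves (c).
\end{proof}

\subsection{Truncating a rest space}

Let $\tau(\vx):=a+\vv\cdot\vx$ with $a\in\bR$ and $|\vv|<1$. For $\Delta\subset\bR^3$, the region of influence of $\{0\}\times\Delta$ in the hyperplane $x^0=\tau(\vx)$ is the graph of $\tau$ over
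\begin{equation}\label{defD}
D:=\{\vx\in\bR^3\mid|\vx-\vy|\leq|\tau(\vx)|\ \mbox{ for some }\vy\in\Delta\}\:.
\end{equation}

\begin{lemma}\label{lemmain}
If $\Delta$ is Lebesgue measurable, then so is $D$, and
$$\int_\Delta\rho_0\,d^3x\leq\int_D\rho_\tau\,d^3x\:.$$
\end{lemma}

\begin{proof}
Assume $\Delta\neq\varnothing$ and let $d(\vx):={\rm dist}(\vx,\Delta)$, a $1$-Lipschitz function.

(Measurability.) By (\ref{defD}), $D$ contains $\Delta\cup\{d<|\tau|\}$, and its remaining points lie in $Z:=\{d=|\tau|>0\}$. By (L2), $|\nabla d|=|\vv|<1$ almost everywhere on $Z$. But $|\nabla d|=1$ wherever $d$ is positive and differentiable, because $d$ decreases at unit rate towards a nearest point of $\overline\Delta$. So $Z$ is a null set and $D$ is measurable.

(Inequality.) By monotone convergence on the left-hand side, and because $D$ increases with $\Delta$, we may assume $\Delta\subset\{|\vx|\leq R\}$. Then $D$ is bounded, as $(1-|\vv|)|\vx|\leq R+|a|$ on $D$. Define
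\begin{equation}\label{trunc}
h:=\max\{-d,\min\{\tau,d\}\}\:.
\end{equation}
This function is $1$-Lipschitz. It vanishes on $\Delta$, where $d=0$, and it equals $\tau$ outside $D$, where $d\geq|\tau|$. The field $\vec W$ of Lemma \ref{lemflux}(c), with $k=\tau$, thus has bounded support, and (L3) gives $\int_{\bR^3}(\rho_h-\rho_\tau)\,d^3x=0$. By Lemma \ref{lemflux}(b), the integrand vanishes almost everywhere outside $D$, and $\rho_h=\rho_0$ almost everywhere on $\Delta$. Since $\rho_h\geq0$ and $\Delta\subset D$,
$$\int_\Delta\rho_0\,d^3x=\int_\Delta\rho_h\,d^3x\leq\int_D\rho_h\,d^3x=\int_D\rho_\tau\,d^3x\:,$$
as claimed.
\end{proof}

\subsection{The causality theorem}

\begin{theorem}\label{main}
Let $n_0,n,n'\in\sT_+$, $t,t'\in\bR$ and $\Delta\in\cL(\Sigma_{n,t})$, and let $\Delta'$ be the region of influence of $\Delta$ in $\Sigma_{n',t'}$. Then $\Delta'\in\cL(\Sigma_{n',t'})$ and
$$\langle\psi|\sM^{n_0}_{n,t}(\Delta)\psi\rangle\leq\langle\psi|\sM^{n_0}_{n',t'}(\Delta')\psi\rangle\qquad\forall\psi\in\cH\:.$$
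Thus every $\sM^{n_0}$ satisfies Castrigiano's causality requirement. Taking $n_0=n=n'$, Terno's observable $\sA$ has causal time evolution.
\end{theorem}

\begin{proof}
Choose coordinates co-moving with $n$ in which $\Sigma_{n,t}=\{x^0=0\}$. Write $n'=\gamma\,(1,\vv)$ with $|\vv|<1$ and $\gamma=(1-|\vv|^2)^{-1/2}$. Then $\Sigma_{n',t'}$ is the graph of $\tau(\vx)=a+\vv\cdot\vx$ for some $a$, and $\Delta'$ is the part of it over $D$. Hence $\Delta'$ is measurable by Lemma \ref{lemmain}.

Let $\psi\in\SH$. On the graph of $\tau$ we have $d\Sigma_{n',t'}=\gamma^{-1}d^3x$ and $-j\cdot n'=\gamma\rho_\tau$. By (\ref{defM}), the two sides of the asserted inequality are $\int_\Delta\rho_0\,d^3x$ and $\int_D\rho_\tau\,d^3x$, so Proposition \ref{propPOVM}(1) and Lemma \ref{lemmain} prove it. It extends to all $\psi\in\cH$ because $\SH$ is dense and both operators are bounded.
\end{proof}

\begin{remark}\label{rem}
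(1) The sign of $\tau$ plays no role. For this reason future, past and intersecting rest spaces are treated at once.

(2) At the price of two limits, the inequality can be proved with smooth functions only. For compact $\Delta$, replace $d$ in (\ref{trunc}) by $\max\{d-\epsilon,0\}$, and convolve the result with an even mollifier supported in the ball of radius $\epsilon/2$. Such a convolution preserves affine functions. The new $h$ is therefore smooth and $1$-Lipschitz, vanishes on $\{d<\epsilon/2\}$, and equals $\tau$ on $\{d>|\tau|+2\epsilon\}$. The same argument gives the inequality with the compact set $\{d\leq|\tau|+2\epsilon\}$ in place of $D$. These sets decrease to $D$ as $\epsilon\downarrow0$, and inner regularity handles a general $\Delta$. \hfill$\blacksquare$
\end{remark}

\section{Moments and achronal sets}\label{seccompl}

The two results of this section are known. Short proofs are given in Appendix \ref{app}.

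\subsection{The moments of $\sA$ and the Newton--Wigner operator}

Use coordinates co-moving with $n=n_0$, write $E:=E_n$, and let $\cF$ be the unitary Fourier transform on $\bR^3$. Put
$$f_t:=e^{-itE}\psi/\sqrt E\:.$$
The map $\psi\mapsto\cF^{-1}f_t$ is unitary from $\cH$ onto $L^2(\bR^3)$ and sends $\SH$ onto the Schwartz space. The {\bf Newton--Wigner operator} $N^k_{n,t}$ corresponds under this map to multiplication by $x^k$. The momentum $P_k$ is multiplication of $\psi$ by $p_k$. The next statement is result (A) of \cite{Moretti}.

\begin{proposition}\label{propmom}
Let $\psi\in\SH$ with $\|\psi\|=1$, let $\mu:=\langle\psi|\sA_{n,t}(\cdot)\psi\rangle$, and put $\kappa_k:=\langle\psi|\frac{E^2-p_k^2}{2E^4}\psi\rangle$ for $k=1,2,3$. Then
$$\int x^k\,d\mu=\langle\psi|N^k_{n,t}\psi\rangle\:,\qquad\int(x^k)^2\,d\mu=\langle\psi|(N^k_{n,t})^2\psi\rangle+\kappa_k\:.$$
In particular, the first-moment operator of $\sA_{n,t}$ on $\SH$ is the restriction of $N^k_{n,t}$ to this core. The standard deviations $s_x$ of $x^k$ under $\mu$ and $s_p$ of $P_k$ in the state $\psi$ obey
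$$s_x\,s_p\geq\tfrac12\sqrt{1+4s_p^2\,\kappa_k}\:.$$
\end{proposition}

\subsection{Normalization and causality on achronal sets}

The maximal achronal subsets of $\bM$ are the graphs of the $1$-Lipschitz functions on $\bR^3$. They include all Cauchy surfaces, as well as lightlike hyperplanes. For the current of Section \ref{secobs}, the conclusions of \cite{C25,CDM1} on normalization and causality read as follows.

\begin{proposition}\label{propach}
Let $\psi\in\SH$ with $\|\psi\|=1$, and use coordinates co-moving with $n_0$.
\begin{itemize}
\item[(1)] $\int_{\bR^3}\rho_h\,d^3x=1$ for every $1$-Lipschitz $h$.
\item[(2)] Let $\sigma,\tau$ be $1$-Lipschitz, let $\Delta\subset\bR^3$ be Lebesgue measurable, and let $\Omega$ be the open set of all $\vx$ with $|\tau(\vx)-\sigma(\vy)|>|\vx-\vy|$ for some $\vy\in\Delta$. Then
$$\int_\Delta\rho_\sigma\,d^3x\leq\int_{\Delta\cup\Omega}\rho_\tau\,d^3x\:.$$
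\end{itemize}
\end{proposition}

Item (2) expresses causality, since the graph of $\tau$ over $\Delta\cup\Omega$ lies in $J^+(S)\cup J^-(S)$, where $S$ is the graph of $\sigma$ over $\Delta$.

\section{Discussion}

Theorem \ref{main} rests on two local properties of the current, collected in (\ref{current}). The inequality $j^0\geq|\vj\,|$ makes the flux density through the truncated surface nonnegative. The conservation law ensures that the truncation does not change the flux over $D$. Lemma \ref{lemmain} requires no boundedness, decay or normalization of $j$, and no information on where $j$ is zero or lightlike. It therefore applies unchanged to the Dirac current of a smooth solution, and to the currents with causal kernel of \cite{C24} whenever they are $C^1$.

The technical work in routes (i)--(iii) comes largely from the need for a four-dimensional region whose boundary is regular enough for Stokes' theorem. Here the set $\Delta$ enters the construction only through its distance function, which is $1$-Lipschitz however irregular $\Delta$ may be, and no boundary integral occurs.

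As in \cite{Moretti}, the frame $n_0$ of the detectors is the same on both sides of the inequality. Nothing is asserted about the comparison of $\sA_{n,t}$ with $\sA_{n',t'}$ for $n\neq n'$, which involves two different currents, or about post-measurement states.

\appendix
\section{Proofs of the propositions of Section \ref{seccompl}}\label{app}

Let $w(\vp):=(\vp,m)/E\in\bR^4$ and $u:=(1,w)/\sqrt2\in\bR^5$. Both are unit vectors. In coordinates co-moving with $n_0$ we have $\Phi(t,\cdot)=\cF^{-1}(f_t/E)$, so (\ref{energy}) becomes
\begin{equation}\label{square}
j^0(t,\cdot)=\big|\cF^{-1}(uf_t)\big|^2_{\bC^5}\:.
\end{equation}

\noindent{\bf Proof of Proposition \ref{propmom}}.
This is the computation behind the IMS localization formula \cite[Sect.~3.1]{CFKS}, carried out in momentum space. Write $\partial_k=\partial/\partial p_k$. From $|u|=1$ we get $u\cdot\partial_ku=0$. So (\ref{square}) and the Plancherel theorem yield
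\begin{align*}
\int x^k\,d\mu&=\langle uf_t|i\partial_k(uf_t)\rangle=\langle f_t|i\partial_kf_t\rangle\:,\\
\int(x^k)^2\,d\mu&=\|\partial_k(uf_t)\|^2=\|\partial_kf_t\|^2+\int|\partial_ku|^2|f_t|^2\,d^3p\:.
\end{align*}
Now $N^k_{n,t}$ acts on $f_t$ as $i\partial_k$. Moreover $\partial_kw=(e_k-w_kw)/E$, with $e_k$ the $k$-th standard basis vector, so $|\partial_ku|^2=(E^2-p_k^2)/(2E^4)$. This proves both identities, and polarization identifies the first-moment operator. Finally $s_x^2=s_N^2+\kappa_k$, where $s_N$ is the standard deviation of $N^k_{n,t}$. Multiplying by $s_p^2$ and using the ordinary Heisenberg inequality $s_Ns_p\geq1/2$ gives the last claim. \hfill$\Box$
\medskip

\noindent{\bf Proof of Proposition \ref{propach}}.
(1) The current and its first derivatives decrease rapidly in $\vx$, uniformly for bounded $x^0$. If $h$ is bounded, (L3) therefore applies to the field $\vec W$ of Lemma \ref{lemflux}(c) with $k=0$, and $\int\rho_h\,d^3x=\int\rho_0\,d^3x=1$.

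For general $h$, apply this to $\max\{-T,\min\{h,T\}\}$ with $T>b:=|h(0)|$. Since $|\vx|>T-b$ wherever $|h|>T$, Lemma \ref{lemflux}(b) gives, for every integer $r\geq1$,
$$0\leq1-\int_{\{|h|\leq T\}}\rho_h\,d^3x\leq\frac1{(T-b)^{4r}}\sum_{t=\pm T}\int|\vx|^{4r}j^0(t,\vx)\,d^3x\:.$$
By (\ref{square}), the last integral equals $\|(\nabla_p^2)^r(e^{-itE}uf_0)\|^2$. This is a polynomial in $t$ of degree at most $4r$, in which the coefficient of $t^{4r}$ is $\int|\nabla_pE|^{4r}|f_0|^2d^3p$. Letting $T\to\infty$,
$$0\leq1-\int\rho_h\,d^3x\leq2\int\big(|\vp|/E\big)^{4r}|f_0|^2\,d^3p\:.$$
As $m>0$, we have $|\vp|/E<1$, and the right-hand side tends to $0$ as $r\to\infty$ by dominated convergence.

(2) Assume $\Delta\neq\varnothing$. Replace $\pm d$ in (\ref{trunc}) by the extremal $1$-Lipschitz extensions of $\sigma|_\Delta$ \cite{McShane},
$$\ell_+(\vx):=\inf_{\vy\in\Delta}\big(\sigma(\vy)+|\vx-\vy|\big)\:,\qquad\ell_-(\vx):=\sup_{\vy\in\Delta}\big(\sigma(\vy)-|\vx-\vy|\big)\:.$$
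Both equal $\sigma$ on $\Delta$, and $\ell_-\leq\tau\leq\ell_+$ outside $\Omega$. So the $1$-Lipschitz function $h:=\max\{\ell_-,\min\{\tau,\ell_+\}\}$ equals $\sigma$ on $\Delta$ and $\tau$ outside $\Omega$. By Lemma \ref{lemflux}(a),(b), and by (1) applied to $h$ and $\tau$,
$$\int_\Delta\rho_\sigma\,d^3x=\int_\Delta\rho_h\,d^3x\leq\int_{\Delta\cup\Omega}\rho_h\,d^3x=\int_{\Delta\cup\Omega}\rho_\tau\,d^3x\:,$$
which is the assertion. \hfill$\Box$

\end{document}
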